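\documentclass[prd,twocolumn,nofootinbib,floatfix,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks[1]
\newcommand{\Eth}{E_{\rm th}}

\begin{document}

\title{Doubly heavy tetraquark bound states: exact thresholds, a new multiplet and the counting law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $QQ\bar q\bar q$ ($q=u,d$) system in the AL1 constituent quark model analytically, for all orbital angular momenta. We prove that the continuum in each symmetry sector starts at the lowest allowed dimeson threshold, and that the total number of bound states is finite despite the color van der Waals force. In the isoscalar $bb\bar q\bar q$ system with total spin zero, we establish a multiplet of bound states with $J^P=0^+,1^+,2^+$ and masses below $11038$, $11043$ and $11041$ MeV. The $1^+$ and $2^+$ members have $L=1,2$ and cannot appear in S-wave calculations. All three are bound by more than $15$ MeV for every $m_Q\geq m_b$. The previously reported levels $T_{bb,0(0)}(11195)$ and $T_{bb,0(2)}(11370)$ lie in the continuum. Moreover, we determine the number of bound states at large heavy quark mass. It grows as $m_Q^{9/2}$ in each S-wave channel and as $m_Q^9$ in total, with explicit coefficients that do not depend on the isospin.
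\end{abstract}

\maketitle

\section{Introduction}

The $T_{cc}(3875)^+$ observed by LHCb~\cite{LHCb} is the first known tetraquark with two heavy quarks. Its existence raises the question of how many such states there are, and with which quantum numbers.

It has been known since the 1980s that a large quark mass ratio binds the $QQ\bar q\bar q$ system~\cite{Ader,Zouzou}. In Ref.~\cite{Wu}, the authors computed the S-wave spectrum of the AL1 model with the Gaussian expansion and complex scaling methods. They found two $I(J^P)=0(1^+)$ bound states in the $bb\bar q\bar q$ system and followed them up to $m_Q=6$ GeV. They also listed $0(0^+)$ and $0(2^+)$ bound states at $11195$ and $11370$ MeV, and cautioned that P-wave dimeson channels could change these two levels. Ref.~\cite{Zheng} enlarged the basis to all Jacobi coordinates and reported several bound states in the latter two channels, again with total orbital angular momentum $L=0$. A $0(0^+)$ bound state had been obtained with other potentials in Refs.~\cite{Zouzou,Vijande}. The survey in Ref.~\cite{Vijande} covered $L=0$ and $L^P=1^-$, and set $L^P=1^+$ aside as expected to lie higher. The recent diquark calculation of Ref.~\cite{Galkin} includes higher $L$ but keeps both diquarks in their ground states.

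For very heavy quarks, the Coulomb attraction produces a compact diquark~\cite{Manohar}. A semiclassical argument in Ref.~\cite{Cai} showed that the number of levels in an attractive channel grows at least as fast as $\sqrt{m_Q}$. We are not aware of a determination of the actual growth in a four-body model, or of a proof that the number is finite. The standard theorems on $N$-body spectra assume decaying pair potentials. The quark model instead has growing potentials of both signs, which induce a $1/R^3$ force between mesons~\cite{Feinberg,Greenberg}.

In this work, we obtain three results for the full four-body Hamiltonian. First, we locate the continuum and prove finiteness. Second, we prove the existence of a bound $bb\bar q\bar q$ multiplet with $L^P=0^+,1^+,2^+$. To our knowledge the last two members are new, while for the first we claim only the proof. Third, we derive the exact asymptotic number of bound states. All numbers below are values of closed-form expressions, and no numerical solution of the Schr\"odinger equation is used.

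The paper is arranged in the following way. Sec.~\ref{sec:frame} sets up the Hamiltonian, the methods and the trial wave function. Sec.~\ref{sec:thr} treats the thresholds. Sec.~\ref{sec:res} gives the bound states and their heavy quark mass dependence, and Sec.~\ref{sec:sum} is a summary. Three appendices contain the explicit calculations.

\section{Theoretical Framework}\label{sec:frame}

\subsection{Hamiltonian}

We label the heavy quarks by $1,2$ and the light antiquarks by $3,4$, and use GeV units. The AL1 interaction~\cite{AL1} is
\begin{align}
V_{ij}&=C_{ij}\Big[v(r_{ij})-\Lambda+\frac{8\pi\kappa'}{3m_im_j}\frac{e^{-r_{ij}^2/r_0^2}}{\pi^{3/2}r_0^3}\bm S_i\cdot\bm S_j\Big],\nonumber\\
v(r)&=\lambda r-\kappa/r,\qquad C_{ij}=-\tfrac3{16}\bm\lambda_i\cdot\bm\lambda_j .
\end{align}
As in Ref.~\cite{Wu}, we take $\kappa=0.5069$, $\lambda=0.1653$, $\Lambda=0.8321$, $\kappa'=1.8609$, $m_q=0.315$, $m_b=5.227$ and $r_0=1.6553\,[2m_im_j/(m_i+m_j)]^{-0.2204}$.

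We use the coordinates $\bm r=\bm r_1-\bm r_2$, $\bm\rho=\bm r_3-\bm r_4$ and $\bm x=(\bm r_3+\bm r_4-\bm r_1-\bm r_2)/2$. The kinetic energy is
\begin{equation}
T=\frac{p_r^2}{m_Q}+\frac{p_x^2}{4m_Q}+T_0,\qquad T_0=\frac{p_\rho^2}{m_q}+\frac{p_x^2}{4m_q}.
\end{equation}
We denote by $H$ the Hamiltonian minus the constant $2m_Q+2m_q-2\Lambda$, which equals $9.4198$ for $m_Q=m_b$. Likewise, $h$ is the meson Hamiltonian minus $m_Q+m_q-\Lambda$.

In the color basis $(\chi_{\bar3_c\otimes3_c},\chi_{6_c\otimes\bar6_c})$, the matrices $C_a=C_{13}=C_{24}$, $C_b=C_{14}=C_{23}$ and $C_c=C_{12}=C_{34}$ are
\begin{equation}
C_{a,b}=\begin{pmatrix}\frac14&\pm\frac{3\sqrt2}8\\ \pm\frac{3\sqrt2}8&\frac58\end{pmatrix},\quad
C_c=\begin{pmatrix}\frac12&0\\0&-\frac14\end{pmatrix}.
\end{equation}
They add up to $1$. The matrix $C_a$ equals $1$ when the pairs $(13),(24)$ are color singlets and $-1/8$ when they are octets.

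Let $d_a=r_{13}+r_{24}$, $d_b=r_{14}+r_{23}$, $d_c=r_{12}+r_{34}$ and $d=\min(d_a,d_b)$. The confinement term $W=\lambda\sum_kd_kC_k$ obeys
\begin{equation}\label{eq:W}
W\geq\lambda d/2 .
\end{equation}
Indeed, the triangle inequality gives $t_k=(d_a+d_b+d_c)/2-d_k\geq0$, and $W=\lambda\sum_kt_k(1-C_k)$. The matrices $1-C_a$ and $1-C_b$ are nonnegative with sum $1+C_c\geq3/4$, and $1-C_c\geq1/2$. Hence $W\geq\lambda[\min(t_a,t_b)+t_c]/2=\lambda d/2$.

It follows that $H$ is bounded below, and we define it by its quadratic form. It conserves the isospin $I$, the total spin $S$ and $L^P$. We call each set of these quantum numbers a sector.

From now on $m_Q\geq m_q$, and $K$ denotes positive constants independent of $m_Q$ and of the sector. The strengths and ranges of all hyperfine terms are bounded by $K$. The five Coulomb terms that involve a light antiquark are bounded by $\delta T_0+K_\delta$ for any $\delta>0$. On functions supported in $r\geq1$ we therefore have
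\begin{equation}\label{eq:crude}
H\geq p_r^2/m_Q+T_0/2+\lambda d/2-K .
\end{equation}

\subsection{Localization method}

We use the geometric method of $N$-body theory~\cite{CFKS}. For a Lipschitz function $\vartheta$ of the coordinates, the localization formula reads
\begin{align}\label{eq:IMS}
\langle H\rangle_\psi&=\langle H\rangle_{\psi\cos\vartheta}+\langle H\rangle_{\psi\sin\vartheta}\nonumber\\
&\quad-\Big\langle\sum_i|\nabla_i\vartheta|^2/2m_i\Big\rangle_\psi ,
\end{align}
where $\langle O\rangle_\psi=\langle\psi|O|\psi\rangle$. We also use the min-max principle, the Hardy inequality $p^2\geq1/4R^2$ in three dimensions, and the Cwikel-Lieb-Rozenblum (CLR) bound~\cite{RS}. The latter states that $-\Delta+V$ in $n\geq3$ dimensions has at most $c_n\int V_-^{n/2}$ negative eigenvalues.

\subsection{Wave function}

For $I=S=0$, we couple both the heavy pair and the light pair to spin zero. With $F_L=[\bm r\otimes\bm x]_L$ and $L=0,1,2$, we define the normalized functions
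\begin{align}
\phi_i&\propto F_L\,e^{-(0.4r^2+\nu_i\rho^2+0.16x^2)/2}\chi_{\bar3_c\otimes3_c},\quad i=1,2,\nonumber\\
\phi_3&\propto(\bm r\cdot\bm\rho)F_L\,e^{-(0.4r^2+\nu_1\rho^2+0.16x^2)/2}\chi_{6_c\otimes\bar6_c},
\end{align}
where $\nu_1=0.07$, $\nu_2=0.3$ and the normalization factors are positive. Each function has positive parity and is antisymmetric in both pairs. The trial state is
\begin{equation}\label{eq:trial}
\Psi_L=\phi_1+0.3\,\phi_2+0.15\,\phi_3 .
\end{equation}
Its main component is a P-wave heavy diquark with a scalar light antidiquark in a P-wave orbit around it.

\section{Dimeson thresholds}\label{sec:thr}

A pair of mesons is allowed in a sector if, with some relative partial wave, it forms a state of that sector which is symmetric under meson exchange. Let $\Eth$ be the lowest sum of eigenvalues of $h$ over the allowed pairs. A $1P$ and a $2P$ meson with suitable spins are allowed in every sector, so $|\Eth|\leq K$. Our first result is the following.

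\emph{In each sector the essential spectrum of $H$ is $[\Eth,\infty)$. The number of eigenvalues below $\Eth$, summed over all sectors, is finite.}

We start with two well separated pairs, in the region $d_a\leq3\ln r$ with $r$ large. Let $\bm R$ join the centers of mass of $(13)$ and $(24)$, so that $|R-r|\leq d_a$. Define $u_b=v(r_{14})+v(r_{23})$ and $u_c=v(r_{12})+v(r_{34})$. Apart from exponentially small hyperfine terms, the interaction between the pairs is
\begin{equation}\label{eq:inter}
\tfrac12(u_b+u_c)(1-C_a)+\tfrac12(u_b-u_c)(C_b-C_c).
\end{equation}
The first term vanishes on the singlet state and is $9\lambda r/4+O(\ln r)$ on the octet state. The second has no singlet-singlet element. Moreover, $u_b-u_c$ is a second difference of $v$, so $|u_b-u_c|\leq Kd_a^2/r$.

With $T_R=p_R^2/(m_Q+m_q)$, the singlet block of $H$ is thus $h_{13}+h_{24}+T_R$. The octet block is at least $T_R+\Eth+\lambda r$, and the off-diagonal block is at most $K\ln^2r/r$.

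Now take a function in the given sector that is supported in this region and symmetric under the exchange $(13)\leftrightarrow(24)$. Its singlet component contains only allowed pairs, so $h_{13}+h_{24}\geq\Eth$ on it. Completing the square in the octet component gives
\begin{equation}\label{eq:tube}
H\geq\Eth+T_R-\frac{K\ln^4r}{r^3}\geq\Eth+\frac1{10m_Qr^2}-\frac K{r^{5/2}} .
\end{equation}
The second step uses the Hardy inequality and $R\leq1.1r$. The same bound holds for $d_b\leq3\ln r$.

Next we localize an arbitrary $\psi$ in the sector. Let $R_0=K_1m_Q^2$, and let $\vartheta_0$ be $\frac14\ln(r/R_0)$ truncated to $[0,\pi/2]$. The inner part $\psi_0=\psi\cos\vartheta_0$ is supported in $r\leq e^{2\pi}R_0$. The outer part is supported in $r\geq R_0$. The error in Eq.~\eqref{eq:IMS} vanishes for $r<R_0$ and is at most $1/(16m_Qr^2)$. We split the outer part again, with
\begin{equation}
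\vartheta=\min\{\pi/2,\ r^{-2}(e^{d-D}-1)_+\}.
\end{equation}
Since $|\nabla\vartheta|\leq K(\vartheta+r^{-2})$, the new error is at most $K(\sin^2\vartheta+r^{-4})$, with $K$ independent of $D$.

The piece with $\sin\vartheta$ is supported in $d\geq D$. We fix $D$ so large that, by Eq.~\eqref{eq:crude}, its energy exceeds $\Eth$ after all errors are subtracted.

For large $K_1$, the piece with $\cos\vartheta$ is supported in $d\leq3\ln r$. Because $d_a+d_b\geq2r$, this set consists of two disjoint regions, to each of which Eq.~\eqref{eq:tube} applies. The remaining term $(\frac1{10}-\frac1{16})/m_Qr^2$ exceeds $Kr^{-5/2}$ for $r\geq R_0$ once $K_1$ is large enough. We conclude that
\begin{equation}\label{eq:key}
\langle H-\Eth\rangle_\psi\geq\langle H-\Eth-1\rangle_{\psi_0}.
\end{equation}

Let $H_{\rm in}$ be $H$ with a Dirichlet condition at $r=e^{2\pi}R_0$. By Eq.~\eqref{eq:W} its spectrum is discrete. By Eq.~\eqref{eq:key}, the map $\psi\mapsto\psi_0$ is injective on any subspace where $H<\Eth$, and $H_{\rm in}<\Eth+1\leq K$ on the image. So the number of states below threshold, in all sectors together, is at most the finite number of eigenvalues of $H_{\rm in}$ below $K$.

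Conversely, take an allowed pair, cut off its wave functions at a large $d_a$, and multiply by a radial wave packet of momentum $k$ at $R\sim R'$. The first term of Eq.~\eqref{eq:inter} annihilates this state and the second is $O(1/R')$. We antisymmetrize, let $R'\to\infty$ and then remove the cutoff. This gives a Weyl sequence at $\Eth+k^2/(m_Q+m_q)$ for every $k>0$, which completes the proof.

\section{Results and Discussions}\label{sec:res}

\subsection{$bb\bar q\bar q$}

Consider the sectors with $I=0$, $P=+$ and $S=0$ or $2$. Two $1S$ mesons would have to be $\bar B\bar B$ or $\bar B^*\bar B^*$, and Bose symmetry then requires an odd relative wave. They are therefore not allowed. A $1S$ and a $1P$ meson in a relative P wave are allowed for $L=0,1,2$.

In Appendix~\ref{app:meson}, we show that the spin-singlet levels of $h$ satisfy
\begin{gather}
0.5757<E_{1S}<0.6003,\nonumber\\
1.0629<E_{1P}<1.0785<E_{2S}.\label{eq:mes}
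\end{gather}
The spin-triplet levels are higher, with $E^*_{1S}+E^*_{1P}<1.748$. For $S=0$ and $L=0,1,2$ we obtain $\Eth=E_{1S}+E_{1P}>1.6386$. In terms of masses,
\begin{gather}
11058~{\rm MeV}<M_{\rm th}(S=0)<11099~{\rm MeV},\nonumber\\
M_{\rm th}(S=2)<11168~{\rm MeV}.\label{eq:thr}
\end{gather}
Hence $T_{bb,0(0)}(11195)$ and $T_{bb,0(2)}(11370)$ of Ref.~\cite{Wu} lie inside the continua of their own sectors. They are not isolated bound states. The same conclusion applies to any level above these values in the two channels, whatever basis is used.

The matrix elements for the trial state~\eqref{eq:trial} are derived in Appendix~\ref{app:me}. They give
\begin{equation}\label{eq:var}
\frac{\langle\Psi_L|H|\Psi_L\rangle}{\langle\Psi_L|\Psi_L\rangle}<1.6231-0.0165\,c_L,
\end{equation}
where $c_L=1/3,\,0,\,2/15$ for $L=0,1,2$. This is below $\Eth$ in all three sectors. Together with Sec.~\ref{sec:thr}, it yields our second result.

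\emph{The isoscalar $bb\bar q\bar q$ system has bound states with $S=0$ and $J^P=L^P=0^+,1^+,2^+$, which obey the bounds in Table~\ref{tab:res}.}

\begin{table}[t]
\caption{Bounds (in MeV) on the masses and binding energies of the $bb\bar q\bar q$ states with $S=0$. The threshold is $\bar B\bar B(1^1P_1)$. The last column is the lowest level of the same sector in Ref.~\cite{Wu}.}
\label{tab:res}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$I(J^P)$&$L$&$M$&$\Delta E$&Ref.~\cite{Wu}\\ \hline
$0(0^+)$&0&$<11038$&$<-21$&11195\\
$0(1^+)$&1&$<11043$&$<-15$&not included\\
$0(2^+)$&2&$<11041$&$<-17$&not included
\end{tabular}
\end{ruledtabular}
\end{table}

The $0^+$ ground state lies at least $157$ MeV below the value in Ref.~\cite{Wu}. The three upper bounds are close to each other because two effects compete. In the $\chi_{\bar3_c\otimes3_c}$ component alone, the $L=1$ state is the highest. It also couples most strongly to $\chi_{6_c\otimes\bar6_c}$, as the signs in the last column of Table~\ref{tab:me} show. The $1^+$ member differs in both $L$ and $S$ from the nearby resonance $T_{bb,0(1)}(11025)$ of Ref.~\cite{Wu}.

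The $0^+$ member cannot decay into two ground-state mesons even if noncentral forces are added. The $1^+$ and $2^+$ members can decay into $\bar B\bar B^*$ only through forces that change $S$, which the model does not contain. In nature they should be searched for as resonances in this channel. We do not calculate their widths or any pionic decays.

\subsection{Heavy quark mass dependence}

\subsubsection{Stability of the multiplet}

The binding energy bounds in Table~\ref{tab:res} hold for every $m_Q\geq m_b$. To see this, let $\tau=1-m_b/m_Q$, and write the spin-singlet meson Hamiltonian at $m_b$ as $h_b=T_b+V_b$. The strength and range of the hyperfine attraction decrease with $m_Q$. With $\delta=\tau m_q/(m_b+m_q)$, we thus have
\begin{equation}
h\geq(1-\delta)T_b+V_b=(1-\tfrac32\delta)h_b+\tfrac12\delta\,(T_b+3V_b).
\end{equation}
Let $\mu=0.297096$ be the reduced mass and $g=0.199299$ the depth of the hyperfine well at $m_b$. The hydrogen ground state energy gives $T_b+3V_b\geq-\frac92\mu\kappa^2-3g>-0.942$. By the min-max principle and Eq.~\eqref{eq:mes},
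\begin{equation}
\Eth>1.6386-3.40\,\delta\geq1.6386-0.194\,\tau .
\end{equation}
Meanwhile, the bound~\eqref{eq:var} drops by $\tau\langle p_r^2+p_x^2/4\rangle/m_b\geq0.210\,\tau$, since $\langle p_r^2\rangle\geq1$ and $\langle p_x^2\rangle=0.4$. The gap between the two bounds therefore does not shrink.

\subsubsection{Number of bound states}

Let $N_{I,S}$ be the number of bound levels with $L^P=0^+$, i.e., in the S-wave channel $I(J^P)=I(S^+)$. Let $N_I$ be the number of bound states in all sectors of isospin $I$, including the magnetic substates of $L$ and $S$, at fixed $I_3$. We write $\epsilon=\kappa^2m_Q/16$, and $\simeq$ means that the ratio tends to $1$. Our third result is the following.

\emph{For both $I=0$ and $I=1$, as $m_Q\to\infty$,}
\begin{align}
N_{I,S}&\simeq w_S\,\frac{64\sqrt2\,\mathcal J}{945\pi^2}\,\frac{m_q^{3/2}}{\lambda^3}\,\epsilon^{9/2},\label{eq:NS}\\
N_I&\simeq\frac{2\zeta(16)+(1-2^{-16})\zeta(17)}{6480\pi}\,\frac{m_q^3}{\lambda^6}\,\epsilon^9 .\label{eq:NI}
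\end{align}
Here $w_0=[\zeta(7)+\zeta(8)]/2$, $w_2=\sum_{n\geq1}\lceil n/2\rceil^2n^{-9}$, $w_1=w_0+w_2$, and
\begin{equation}
\mathcal J=\int_0^{\frac\pi2}\!\!\int_0^\pi\!\frac{\sin\varphi\cos\varphi\,d\theta\,d\varphi}{(\sin\varphi+\cos\varphi+\sqrt{1-\sin2\varphi\cos\theta})^3}.
\end{equation}

The derivation reduces the problem to a Coulombic diquark and two confined antiquarks. With $\bm\xi_{3,4}=\bm x\pm\bm\rho/2$, the light Hamiltonian is
\begin{equation}
h_0=T_0+U,\qquad U=\tfrac12\lambda(\xi_3+\xi_4+\rho).
\end{equation}
Fix the parity under $\bm\xi_3\leftrightarrow\bm\xi_4$. Let $\mathcal N(E)$ count the states of $h_0$ below $E$, and let $\mathcal N_l(E)$ count the multiplets with angular momentum $l$ and parity $(-1)^l$. In Appendix~\ref{app:count}, we prove that for either exchange parity
\begin{align}
\mathcal N(E)&\simeq\frac{m_q^3E^9}{25920\pi\lambda^6},\nonumber\\
\mathcal N_l(E)&\simeq(l+1)\frac{64\sqrt2\,\mathcal J}{945\pi^2}\frac{m_q^{3/2}E^{9/2}}{\lambda^3}.\label{eq:light}
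\end{align}
We also prove the uniform bounds $\mathcal N\leq K(1+E)^9$ and $\mathcal N_l\leq K(2l+1)(1+E)^{9/2}$. By scaling, replacing $T_0$ with $\alpha T_0$ multiplies all levels by $\alpha^{1/3}$.

For the lower bound, we use only $\chi_{\bar3_c\otimes3_c}$. On this component,
\begin{equation}
H\leq\Big[\frac{p_r^2}{m_Q}-\frac\kappa{2r}\Big]+\Big[\Big(1+\frac{m_q}{m_Q}\Big)T_0+U\Big]+\lambda r+K.
\end{equation}
The first bracket has the eigenvalues $-\epsilon/n^2$ with $l<n$. On the span of its states with $n\leq n_0$, the term $\lambda r$ is $O(1/m_Q)$. We multiply each such state by the eigenstates of the second bracket below $\epsilon/n^2-K'$. For a large constant $K'$, these products span a space on which $H<\Eth$. Letting $m_Q\to\infty$ and then $n_0\to\infty$, we find that $N_{I,S}$ and $N_I$ are asymptotically at least
\begin{equation}\label{eq:sums}
\sum_{n,\,l<n}\sigma_{S,l}\,\mathcal N_l(\epsilon/n^2),\qquad
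4\sum_ng_n\,\mathcal N(\epsilon/n^2),
\end{equation}
respectively, with $\mathcal N_l$ and $\mathcal N$ replaced by their asymptotic forms.

The weights follow from the Pauli principle. The heavy pair has spin $1$ for even $l$ and spin $0$ for odd $l$, so shell $n$ contains $g_n=2n^2-(-1)^nn$ states. For given $I$, each of the four light spin states selects one exchange parity. The numbers of spin couplings to $S=0,1,2$ are $\sigma_{S,l}=1,2,1$ for even $l$ and $1,1,0$ for odd $l$. Inserting Eq.~\eqref{eq:light} gives the right-hand sides of Eqs.~\eqref{eq:NS} and \eqref{eq:NI}.

For the upper bound, Sec.~\ref{sec:thr} shows that it suffices to count the eigenvalues of $H_{\rm in}$ below $K$. We apply Eq.~\eqref{eq:IMS} once more, with a transition in $1\leq r\leq2$ and a bounded error.

In the region $1<r<e^{2\pi}R_0$, we use Eq.~\eqref{eq:crude}. At fixed $\bm r$, the set $d\leq K$ has bounded volume. The CLR bound in nine dimensions then gives $O(m_Q^{3/2}R_0^3)=O(m_Q^{15/2})$ states. For $L=0$, rotational invariance lets us put $\bm r$ on the $z$ axis and keep only the radial part of $p_r^2$. The CLR bound in seven dimensions gives $O(m_Q^{1/2}R_0)=O(m_Q^{5/2})$ levels. Both numbers are negligible in Eqs.~\eqref{eq:NI} and \eqref{eq:NS}, respectively.

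In the region $r<2$, the matrix $W$ differs from its value at $r=0$ by a bounded amount. That value is diagonal in color, with entries $U$ and $\frac\lambda4(5\xi_3+5\xi_4-\rho)\geq U$. For any small $\delta>0$, we obtain
\begin{equation}
H\geq\Big[\frac{p_r^2}{m_Q}-\frac{\kappa C_c}r\Big]+\big[(1-\delta)T_0+U\big]-K_\delta .
\end{equation}
The two brackets commute. In the ball $r<2$, the first has $O(m_Q^{3/2})$ states below any fixed energy, again by the CLR bound. Those above $-1$, which include all color sextet states, therefore contribute only $O(m_Q^{3/2})$ to either count.

The remaining Dirichlet levels satisfy $-\epsilon/n^2\leq e_{nl}<-1$. By the uniform bounds below Eq.~\eqref{eq:light}, their contributions are dominated by $K(2l+1)n^{-9}\epsilon^{9/2}$ and $K(2l+1)n^{-18}\epsilon^9$, which are summable over $l<n$. Dominated convergence, followed by $\delta\to0$, reproduces Eq.~\eqref{eq:sums}. This proves Eqs.~\eqref{eq:NS} and \eqref{eq:NI}.

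The growth is much faster than the lower bound $\sqrt{m_Q}$ of Ref.~\cite{Cai}, which counts the heavy quark levels in a given potential. The reason is that the diquark binding energy $\epsilon$ can be spent on exciting the light antiquarks, and these excitations dominate the count. The hyperfine attraction of the scalar antidiquark drops out, so the isovector channels, which show no bound state at $m_b$ in Ref.~\cite{Wu}, eventually hold as many levels as the isoscalar ones.

These laws require $\epsilon\gg1$ GeV, i.e., $m_Q\gg60$ GeV. They are properties of the quark model Hamiltonian. In QCD, the highly excited light quarks would be relativistic and the states would decay by emitting light mesons.

\section{Summary}\label{sec:sum}

We have analyzed the $QQ\bar q\bar q$ bound states of the AL1 model without truncating the Hilbert space. The continuum begins at the lowest allowed dimeson threshold, and only finitely many states lie below the thresholds. In the $0(0^+)$ and $0(2^+)$ S-wave $bb\bar q\bar q$ channels, the continuum starts below $11099$ and $11168$ MeV, which rules out two reported levels as isolated bound states.

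The isoscalar spin-zero system has a bound multiplet with $J^P=0^+,1^+,2^+$ below $11043$ MeV, which stays bound for all heavier quarks. For large $m_Q$, the number of bound states follows the exact laws~\eqref{eq:NS} and \eqref{eq:NI}. Our masses are upper bounds, and we have not addressed the resonance poles. A numerical calculation with $L^P=1^+,2^+$ and noncentral forces would fix the positions and widths of the two new states.

\appendix

\section{Matrix elements}\label{app:me}

We average over the magnetic quantum number of $F_L$. The product of two Gaussians has the variances per component $s_r=1.25$, $s_x=3.125$ and $s_\rho=1/(\nu_i+\nu_j)$, with $\nu_3=\nu_1$. The only off-diagonal overlap is
\begin{equation}
O=\langle\phi_1|\phi_2\rangle=[4\nu_1\nu_2/(\nu_1+\nu_2)^2]^{3/4}=0.69328 .
\end{equation}
For $i,j\leq2$, the elements of $(p_r^2,p_\rho^2,p_x^2)$ divided by the overlap are $(1,\,3\nu_i\nu_js_\rho,\,0.4)$. For $\phi_3$ they are $(1.08,\,0.175,\,0.4)$.

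The distributions of $r$ and $\rho$ are Gaussians times $r^2$ and $1$ for $i,j\leq2$, and times $r^4$ and $\rho^2$ for $\phi_3$. For a Gaussian of variance $s$ with weight $r^{2n}$, $n=0,1,2$,
\begin{gather}
\langle r\rangle=\sqrt{8s/\pi}\;(1,\tfrac43,\tfrac85),\quad
\langle r^{-1}\rangle=\sqrt{2/\pi s}\;(1,\tfrac23,\tfrac8{15}),\nonumber\\
r_0^{-3}\langle e^{-r^2/r_0^2}\rangle=r_0^{2n}(r_0^2+2s)^{-n-3/2}.\label{eq:gauss}
\end{gather}
For the light pair, $r_0^2=4.5593$. The heavy-light hyperfine terms have no matrix elements between our spin states. The heavy-heavy hyperfine term is negative on $\chi_{\bar3_c\otimes3_c}$ and below $0.0127$ on $\chi_{6_c\otimes\bar6_c}$ for all $m_Q\geq m_b$. We replace it by $0$ and $0.0127$, which only raises the energy.

By reflections, the four heavy-light terms reduce to averages of $v(y)$ with $\bm y=\bm x+(\bm r+\bm\rho)/2$. Define
\begin{equation}
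s=s_x+\frac{s_r+s_\rho}4,\quad(\alpha,\beta,\gamma)=\frac{(s_x,\,s_r/4,\,s_\rho/4)}s .
\end{equation}
Let $\bm X,\bm Y,\bm Z$ be $\bm x,\bm r,\bm\rho$ scaled to unit variance. The normalized weight $|F_L|^2$ is
\begin{equation}
\tfrac19X^2Y^2+\tfrac32(c_L-\tfrac19)\big[(\bm X\cdot\bm Y)^2-\tfrac13X^2Y^2\big].
\end{equation}
A factor $e^{i\bm k\cdot\bm y}$ shifts the means of $\bm X,\bm Y,\bm Z$ to $i\sqrt s\,\bm k\,(\sqrt\alpha,\sqrt\beta,\sqrt\gamma)$. Taking Gaussian moments, we find that the average of $|F_L|^2(\bm Y\cdot\bm Z)^ne^{i\bm k\cdot\bm y}$ is $P_n(z)e^{z/2}$. Here $z=-sk^2$, $u=\beta z$ and
\begin{align}
P_0&=1+\tfrac13(\alpha+\beta)z+c_L\alpha\beta z^2,\nonumber\\
P_1&=\sqrt{\beta\gamma}\,z\big[\tfrac53+\tfrac13(\alpha+\beta)z+c_L\alpha z(2+u)\big],\nonumber\\
P_2&=\tfrac13\big[15+10u+u^2+\gamma z(5+8u+u^2)\big]\nonumber\\
&\quad+\tfrac13\alpha z\big[5+u+\gamma z(1+u)\big]\nonumber\\
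&\quad+c_L\alpha z\big[7u+u^2+\gamma z(2+5u+u^2)\big].
\end{align}
Since $z^j$ acts on the Gaussian as $s^j(2\partial_s)^j$, the corresponding average $\bar P_n$ of $v(y)$ follows from
\begin{equation}
z^j\to\sqrt{2/\pi}\,\big(2\lambda\sqrt s\,d_j^+-\kappa\,d_j^-/\sqrt s\big),
\end{equation}
with $d_j^+=1,1,-1,3,-15$ and $d_j^-=1,-1,3,-15,105$ for $j=0,\dots,4$.

Including the color factors, the heavy-light terms are $\bar P_0$ in $H_{11}$, $H_{22}$ and $H_{12}/O$, and $\bar P_2/2$ in $H_{33}$. The color mixing elements are
\begin{equation}
H_{13}=-\frac{3\bar P_1}{\sqrt{10}},\qquad
H_{23}=-O\sqrt{\frac{2\nu_1}{\nu_1+\nu_2}}\,\frac{3\bar P_1}{\sqrt{10}},
\end{equation}
each evaluated with its own $s_\rho$. The values are collected in Table~\ref{tab:me}. They give $\langle\Psi_L|\Psi_L\rangle=1.52847$ and an energy numerator $2.48074-0.02533\,c_L$. The quotient is $1.62302-0.01657\,c_L$, which implies Eq.~\eqref{eq:var}.

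\begin{table*}[t]
\caption{Contributions (in GeV) to $H_{ij}=\langle\phi_i|H|\phi_j\rangle$ at $m_Q=m_b$, with the heavy-heavy hyperfine term bounded as in the text.}
\label{tab:me}
\begin{ruledtabular}
\begin{tabular}{cccccc}
Element&$s$ (GeV$^{-2}$)&Kinetic&$C_c[v(r)+v(\rho)]$&Hyperfine&Heavy-light\\ \hline
$H_{11}$&5.22321&0.86124&0.35285&$-0.12934$&$0.59696-0.04058\,c_L$\\
$H_{22}$&3.85417&1.95648&0.08966&$-0.47719$&$0.52705-0.07468\,c_L$\\
$H_{12}/O$&4.11318&1.06845&0.16985&$-0.33638$&$0.54014-0.06541\,c_L$\\
$H_{33}$&5.22321&1.09877&$-0.27951$&0.02835&$1.68645-0.24273\,c_L$\\
$H_{13}$&5.22321&0&0&0&$-0.14260+0.16239\,c_L$\\
$H_{23}$&4.11318&0&0&0&$-0.04105+0.06584\,c_L$
\end{tabular}
\end{ruledtabular}
\end{table*}

\section{Bounds on the meson masses}\label{app:meson}

The spin-singlet Hamiltonian is $h_b=p^2/2\mu+v(r)-ge^{-r^2/r_0^2}$, with $r_0^2=3.446725$. For the triplet, $-g$ becomes $g/3$. We use Eq.~\eqref{eq:gauss} and $\langle p^2\rangle=(2l+3)/4s$, with $s=3$ for $l=0$ and $s=4.5$ for $l=1$. This gives the upper bounds $0.6003$ and $1.0785$ for the singlets, and $0.6588$ and $1.0892$ for the triplets.

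For $E_{2S}$, we note that $ge^{-r^2/r_0^2}\leq gr_0/(\sqrt{2e}\,r)$. Hence
\begin{equation}
h_b\geq\Big[\frac{p^2}{3\mu}+\lambda r\Big]+\Big[\frac{p^2}{6\mu}-\frac{0.6656}r\Big].
\end{equation}
The second S-wave level of the first bracket is given by an Airy zero, $4.08795\,(\lambda^2/3\mu)^{1/3}>1.2794$. The second bracket exceeds $-0.1975$. Thus $E_{2S}>1.081$.

For the lowest levels we use Barta's method~\cite{Barta}. Let $n=2(l+1)$, and let $f$ be a reduced radial function. Expanding $\int|f'+(w-\frac{l+1}r)f|^2dr\geq0$ shows that $2\mu h_b\geq\inf_r\mathcal W$ in the partial wave $l$, where
\begin{align}
\mathcal W&=\mathcal F-\mathcal G,\qquad\mathcal G=2\mu g\,e^{-r^2/r_0^2},\nonumber\\
\mathcal F&=w'+nw/r-w^2+2\mu v(r).
\end{align}
We choose $w=a+br/\sqrt{\varrho}$ with $\varrho=1+cr$ and $a=2\mu\kappa/n$. The parameters are $(b,c)=(\frac15,\frac23)$ for $l=0$ and $(\frac16,\frac49)$ for $l=1$. Then
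\begin{align}
\mathcal F&=\frac b{\sqrt\varrho}\Big(n+\frac12+\frac1{2\varrho}\Big)-w^2+2\mu\lambda r,\\
\frac{\mathcal F''}{c^2}&=\frac{3b(2n+1+4a/c)}{8\varrho^{5/2}}+\frac{15b}{8\varrho^{7/2}}+\frac{ab}{2c\varrho^{3/2}}-\frac{2b^2}{c^2\varrho^3}.\nonumber
\end{align}
The first term in $\mathcal F''$ exceeds the magnitude of the last, so $\mathcal F$ is convex. The values of $\mathcal W$ are listed in Table~\ref{tab:W}.

For $r<r_0/\sqrt2\approx1.31$, $\mathcal W$ is convex, and $\mathcal W(1)>\mathcal W(1.25)$. So $\mathcal W\geq\mathcal W(1)$ for $r\leq1$. Since $\mathcal F(5.5)>\mathcal F(5)$ and $\mathcal G$ decreases, $\mathcal W$ increases for $r\geq5.5$.

In between, we drop the last term of $\mathcal F''$, which leaves a decreasing function. We also use that $-\mathcal G''<0.022$ for $r\geq1$ and $-\mathcal G''<0$ for $r\geq2$. For both $l$, this bounds $\mathcal W''$ by $0.11$, $0.036$ and $0.015$ on $[1,2]$, $[2,3.5]$ and $[3.5,5.5]$. On a step of length $\Delta$, the function lies at most $\Delta^2\sup\mathcal W''/8$ below its chord. We obtain $\mathcal W>0.3421$ for $l=0$ and $\mathcal W>0.6316$ for $l=1$. Dividing by $2\mu=0.594192$ gives the lower bounds in Eq.~\eqref{eq:mes}.

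\begin{table}[b]
\caption{The function $\mathcal W$ (in GeV$^2$), rounded down.}
\label{tab:W}
\begin{ruledtabular}
\begin{tabular}{ccc|ccc}
$r$&$l=0$&$l=1$&$r$&$l=0$&$l=1$\\ \hline
1&0.3500&0.6358&3&0.3468&0.6382\\
1.25&0.3446&0.6330&3.5&0.3455&0.6361\\
1.5&0.3430&0.6330&4&0.3440&0.6338\\
1.75&0.3433&0.6343&4.5&0.3434&0.6323\\
2&0.3445&0.6361&5&0.3441&0.6321\\
2.5&0.3467&0.6384&5.5&0.3462&0.6333
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Counting the light levels}\label{app:count}

We use the heat kernel method~\cite{Simon}. Karamata's theorem states that $\int e^{-tE}d\mathcal N\simeq At^{-p}$ as $t\to0$ implies $\mathcal N(E)\simeq AE^p/\Gamma(p+1)$.

By scaling, $th_0$ is equivalent to $-\frac12\eta^2\Delta+U$ on $\xi=(\bm\xi_3,\bm\xi_4)\in\mathbb R^6$, where $\eta^2=t^3/m_q$. The Feynman-Kac formula gives the kernel of its exponential as
\begin{equation}
k(\xi,\xi')=(2\pi\eta^2)^{-3}e^{-|\xi-\xi'|^2/2\eta^2}\,\mathcal A(\xi,\xi'),
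\end{equation}
where $\mathcal A$ is the average of $e^{-\int U}$ over Brownian bridges. Since $U$ is Lipschitz, $\mathcal A\to e^{-U(\xi)}$ as $\eta\to0$ and $\xi'\to\xi$. For $\eta\leq1$, we also have
\begin{equation}\label{eq:kb}
k\leq K\eta^{-6}e^{-U(\xi)-|\xi-\xi'|^2/4\eta^2}.
\end{equation}

For $\mathcal N$, the exchange term of the trace is $o(\eta^{-6})$ by dominated convergence. The trace for either exchange parity is therefore asymptotic to $\frac12(2\pi\eta^2)^{-3}\int e^{-U}d^6\xi$. We use $d^6\xi=8\pi^2\xi_3\xi_4\rho\,d\xi_3d\xi_4d\rho$ and write the three sides as pairwise sums of three nonnegative variables. This gives $\int e^{-U}d^6\xi=224\pi^2/\lambda^6$, and the trace is $14m_q^3/(\pi\lambda^6t^9)$. The first line of Eq.~\eqref{eq:light} follows.

For $\mathcal N_l$, the trace is the integral of $k(\xi,\mathcal R\xi')$ over $\xi$ and over rotations $\mathcal R$, weighted by the character $\chi_l(\mathcal R)$. Here $\xi'$ runs over $\pm\xi$ and their exchanged images, with weights $\pm\frac14$ fixed by the two parities. Let $\mathcal I$ be the inertia tensor of $\xi$ with unit masses, and let $\theta$ be the angle between $\bm\xi_3$ and $\bm\xi_4$. Then
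\begin{equation}\label{eq:shape}
\frac{d^6\xi}{8\pi^2\sqrt{\det\mathcal I}}=\frac{\xi_3\xi_4\,d\xi_3d\xi_4d\theta}{\sqrt{\xi_3^2+\xi_4^2}} ,
\end{equation}
and the integral of $e^{-U}$ with this measure is $16\mathcal J/\lambda^3$.

A rotation with vector $\bm\omega$, $|\bm\omega|\leq\pi$, satisfies $|\mathcal R\xi-\xi|^2\geq4\,\bm\omega\cdot\mathcal I\bm\omega/\pi^2$. The Haar measure is at most $d^3\omega/8\pi^2$, with equality at $\bm\omega=0$. The distance from $\xi'$ to a point on the orbit of $\xi$ is at least half the distance from that point to the orbit point nearest $\xi'$. Together with Eq.~\eqref{eq:kb}, these facts give, for every $\xi'$,
\begin{equation}\label{eq:dom}
\int k(\xi,\mathcal R\xi')\,d\mathcal R\leq K\eta^{-3}e^{-U(\xi)}/\sqrt{\det\mathcal I}.
\end{equation}
This is integrable by Eq.~\eqref{eq:shape}, so we may take the limit at fixed generic $\xi$.

The exchanged images are not on the orbit of a generic $\xi$ and do not contribute. The term $\xi'=\xi$ concentrates at $\mathcal R=1$, where $\chi_l=2l+1$. The term $\xi'=-\xi$ concentrates at the rotation by $\pi$ in the plane of $\xi$, where $\chi_l=(-1)^l$ cancels the parity sign. The total weight is $(l+1)/2$. After the Gaussian integration over $\bm\omega$, the trace is asymptotic to
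\begin{equation}
\frac{l+1}2\,(2\pi\eta^2)^{-3/2}\,\frac{16\mathcal J}{\lambda^3}.
\end{equation}
With $\Gamma(11/2)=945\sqrt\pi/32$, this gives the second line of Eq.~\eqref{eq:light}. Finally, a counting function is at most $e$ times its trace at $t=1/E$. The uniform bounds thus follow from Eqs.~\eqref{eq:kb} and \eqref{eq:dom} and $|\chi_l|\leq2l+1$.

\end{document}
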